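\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cT}{\mathcal T}
\newcommand{\hd}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\pf}{\par\smallskip\textbf{Proof.}\ }
\newcommand{\fin}{\ $\blacksquare$\par}

\begin{document}
\title{The irreducible families of hyperelliptic $d$-osculating covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\hd{1.1.} Let $(X,\omega_0)$ be an elliptic curve over an algebraically closed field of characteristic $0$, with half-periods $\omega_0,\dots,\omega_3$. A \emph{hyperelliptic cover} is a finite morphism $\pi:(\Gamma,p)\to(X,\omega_0)$ from a hyperelliptic curve marked at a smooth Weierstrass point. It is \emph{$d$-osculating} if $d$ is the least integer for which the tangent line to $\pi^*(X)\subset Jac\,\Gamma$ lies in the $d$-th osculating space of $\Gamma$ at $p$. Such covers give solutions of the KdV hierarchy that are doubly periodic in the $d$-th flow (see \cite{TV}, \cite{T3} for $d=1$, \cite{FT} for $d=2$, and \cite{T2}).

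For $\gamma\in\Z^4$ put $\gamma^{(1)}=\sum\gamma_i$ and $\gamma^{(2)}=\sum\gamma_i^2$. Treibich \cite{T1} introduced the space $MH_X(n,d,1,\gamma)$ of minimal hyperelliptic $d$-osculating covers of degree $n$ and type $\gamma\in\N^4$, unramified at $p$. If $\Gamma$ is smooth, minimality is automatic and $\gamma_i$ is the number of Weierstrass points other than $p$ over $\omega_i$. One always has
$$\gamma_0+1\equiv\gamma_1\equiv\gamma_2\equiv\gamma_3\equiv n\pmod 2,$$
and we assume these congruences throughout. He identified these covers with certain rational curves on an anticanonical surface, of arithmetic genus
$$\widetilde g=\tfrac14\big((2d-1)(2n-2)+3-\gamma^{(2)}\big).$$
His main result \cite[5.20--5.22]{T1} says that if $\widetilde g=0$ and the class of these curves is nef, then $MH_X(n,d,1,\gamma)$ is birational to $\PP^{d-1}$. For given $d$ and $\gamma$ this concerns at most one degree $n$. When $\widetilde g>0$ the space is a Severi variety rather than a linear system, and \cite{T1} leaves its study open.

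We remove the hypothesis $\widetilde g=0$, for general $X$ and every $d\ge3$. The smooth covers form a dense open subset $M_X(n,d,\gamma)$ of $MH_X(n,d,1,\gamma)$ (\textbf{2.2}). Call a cover \emph{primitive} if it factors through no isogeny of degree $>1$.

\hd{Theorem 1.2.} \emph{Let $j(X)$ be transcendental over $\mathbb Q$ and let $d\ge3$. Then $M_X(n,d,\gamma)$ contains a primitive cover if and only if}
\begin{enumerate}
\item[(a)] $\gamma^{(1)}\ge 2d+1$;
\item[(b)] \emph{at most one of $\gamma_1,\gamma_2,\gamma_3$ is zero};
\item[(c)] \emph{$2n+(2d-1)(\alpha^{(2)}-1)\ge 2\,\alpha\cdot\gamma$ for all $\alpha\in\N^4$ with $\alpha^{(1)}$ odd.}
\end{enumerate}
\emph{In that case the primitive covers form a single irreducible family, of dimension $d-1$, of curves of genus $\frac12(\gamma^{(1)}-1)$.}

\medskip A cover factors through a unique maximal isogeny, and isogenies preserve the osculating order. We therefore get all the components.

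\hd{Corollary 1.3.} \emph{For $X$ and $d$ as above, the irreducible components of $MH_X(n,d,1,\gamma)$ correspond bijectively to the isomorphism classes of pairs $(\phi,\gamma')$, where $\phi:X'\to X$ is an isogeny of degree dividing $n$, $\gamma'$ is a type on $X'$ with $\phi_*\gamma'=\gamma$, and $(n/\deg\phi,d,\gamma')$ satisfies the congruences and \textup{(a), (b), (c)}.}

\medskip By constructibility, for fixed $(n,d,\gamma)$ both statements hold for all but finitely many $j(X)$. We do not know whether there are exceptional values. We do not treat $d=2$, covers ramified at $p$, or positive characteristic.

\hd{1.4.} For covers of $X$ subject to no hyperelliptic or osculating condition, the classification by isogenies is due to Gabai and Kazez \cite{GK}; see also \cite{Bu}. Proving irreducibility by degeneration goes back to Harris \cite{Ha}, and to Testa \cite{Te} for rational curves on del Pezzo surfaces. Our use of point conditions and wall crossings over a valued field is in the spirit of Christ, He and Tyomkin \cite{CHT}. The move \textbf{4.4} rests on the genus one Pell--Abel equation, for which see \cite{BG}; similar interpolations occur in \cite{CSW}. The article is organized as follows.
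\begin{enumerate}
\item Section \textbf{2} recalls the surface approach and defines the degenerate covers we need.
\item In section \textbf{3} we regard $X$ as a Tate curve and describe an analytic part of every component by explicit equations.
\item Section \textbf{4} gives moves that stay inside a component, and a normal form.
\item Section \textbf{5} shows that, unless $\widetilde g=0$, each primitive component has a degeneration to which the normal form applies.
\item Section \textbf{6} compares the normal forms obtained from different Tate parametrizations and proves the theorem.
\end{enumerate}

\section{Osculating covers and their degenerations}

\hd{2.1.} Put $e=d-1$, $N=2d-1$ and $g=\frac12(\gamma^{(1)}-1)$. The osculating order is at most the genus, so we assume $d\le g$. We use the following facts from \cite[2.6, 3.2, 3.7, 5.1, 5.3]{T1}.

There is a ruled surface $S\to X$ with a section $C_0$ and an involution $\tau$ over $[-1]$, such that $S\setminus C_0$ is the nontrivial $\mathbb G_a$-torsor over $X$. A smooth hyperelliptic cover of genus $g$ is $d$-osculating if and only if it lifts to an equivariant morphism $\iota:\Gamma\to S$ with $\iota^*C_0=Np$. The lift is unique.

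Let $\widetilde S$ be the minimal resolution of $S/\tau$. Taking images identifies $MH_X(n,d,1,\gamma)$ with the set of irreducible rational curves $\widetilde\Gamma\subset\widetilde S$, in a fixed linear system of anticanonical degree $N$ and arithmetic genus $\widetilde g$, that are smooth at a fixed point $\widetilde p_0$ and have contact of order $e$ there with the image $\widetilde C_0$ of $C_0$. For $d=1$ there is no point condition, and the set is finite \cite{TV}.

\hd{Lemma 2.2.} \emph{Let $d\ge2$. Every component of $MH_X(n,d,1,\gamma)$ has dimension $e$, and its general member is smooth. If $\widetilde g=0$ there is at most one component. A primitive smooth member satisfies \textup{(a), (b), (c)}.}

\pf Blow up $\widetilde S$ $e$ times along $\widetilde C_0$, starting at $\widetilde p_0$. The strict transforms form an open set of rational curves of anticanonical degree $d$, so each component has dimension at least $d-1$. In characteristic $0$ its general member is free. Hence the dimension is $d-1$, and the general member is transverse to the branch curves of the quotient map \cite[II.1, II.3]{Ko}. Transversality means that $\Gamma$ is smooth. If $\widetilde g=0$, the curves form an open subset of a linear system.

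Condition (c) follows by intersecting the moving curve $\widetilde\Gamma$ with the exceptional curves $\widetilde\Gamma_\alpha$ of \cite[5.6]{T1}. If no Weierstrass point lies over $\omega_i$ or $\omega_j$, the function on $X$ with divisor $2\omega_i-2\omega_j$ becomes a square on $\Gamma/\tau$, and $\pi$ factors through a $2$-isogeny. This gives (b).\fin

\hd{Definition 2.3.} (1) \emph{Consider an equivariant morphism to $S$ from a smooth double cover of $\PP^1$. It is a \textup{tail} if the pull-back of $C_0$ is one point, and a \textup{bridge} if it is the sum of two distinct conjugate points. These are the \textup{base points}. We allow fibres of $S\to X$ as tails, and pairs of fibres as bridges. The degree is the degree over $X$. The type counts the Weierstrass points over each $\omega_i$, omitting the base point.}

(2) \emph{A \textup{degenerate cover} is a stable map to $S$ made of a smooth hyperelliptic cover $(\Gamma_0,p)\to C_0=X$ of genus $1\le h\le e$, called the \textup{core}, a tail at each of its $2h+1$ Weierstrass points other than $p$, and $e-h$ bridges at disjoint pairs of conjugate points.}

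(3) \emph{A \textup{boundary family} of a component $M'$ of $M_X(n,d,\gamma)$ is an irreducible component of the space of degenerate covers that lies in the closure of $M'$ and dominates a component of the space of cores with $e-h$ marked pairs.}

\medskip Cores of genus $h$ depend on $h-1$ branch points, so marked cores depend on $e-1$ parameters. In a boundary family, $n$ is the sum of all the degrees and $\gamma$ is the sum of the types of the tails and bridges. Counting points in the fibres shows that a tail of degree $n'$ and type $\mu$ based over $\omega_k$ has $\mu_k+1\equiv\mu_i\equiv n'\pmod 2$ for $i\ne k$. A bridge of degree $n'$ and type $\nu$ has all $\nu_i\equiv n'$.

\section{The Tate curve set up}

\hd{3.1.} From now on $e\ge2$, and we may take $k_0=\overline{\mathbb Q(j)}$ as ground field. Fix a complete algebraically closed valued field $F$ with residue field $\mathbb C$ and value group $\mathbb R$. Analytic spaces are Berkovich spaces \cite{Be}. We write $a\approx b$ if $|a/b-1|<1$.

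A \emph{place} is an embedding $k_0\to F$ with $|j|>1$. At a place, $X=\Gm/q^{2\Z}$ with $|q|<1$, and
$$S\setminus C_0=(\Gm\times\mathbb A^1)\big/\big((w,K)\sim(q^2w,K+2)\big),\qquad \tau(w,K)=(w^{-1},-K),$$
because this torsor is nontrivial. The fixed points are $(\pm q^m,m)$ with $m\in\Z$. We number the half-periods so that $\omega_0,\omega_1,\omega_2,\omega_3$ are $1,-1,q,-q$. The \emph{height} of $w$ is $\log|w|/\log|q|$. A morphism $\Gamma\to S$ is a pair of functions $(w,K)$ on the topological universal cover of $\Gamma$.

The geometric monodromy on $X[M]$ is all of $SL_2(\Z/M)$, up to sign. So, by changing the place, we can make any cyclic subgroup of order $M$ equal to the group of $M$-th roots of unity. In particular any nonzero half-period can serve as $\omega_1$.

\hd{3.2.} Consider a curve with an involution $\tau$, and an open disc $D$, disjoint from $\tau D$, with a coordinate $K$ such that $D=\{|K-m|<r\}$, $m\in\Z$. For $0<|t|<r^2$, replace $D\cup\tau D$ by the annulus
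$$|t|/r<|\zeta|<r,\qquad K=m+\zeta-t/\zeta,\qquad \tau\zeta=t/\zeta,$$
glued by means of $K$. We call this opening a \emph{slit} at the \emph{site} $m$. It creates two Weierstrass points $\zeta=\pm\sqrt t$. The \emph{charge} $s$ of the slit is the order of $w$ on the annulus, and its \emph{weight} is $|s|$. We use three kinds of \emph{pieces}, each with a model function $w_0$. The parameters $t_i$ always satisfy $|t_i|<1$.

\smallskip
(T) The $K$-line with $\tau K=-K$, and slits at distinct sites $m_i\ge1$. Here $w_0=\pm\prod\big(\frac{K-m_i}{K+m_i}\big)^{s_i}$. The Weierstrass point $K=0$ is the \emph{centre}.

(E) Two $K$-lines exchanged by $\tau$, with slits at distinct sites $m_i\in\Z$. Here $w_0=c\prod(K-m_i)^{s_i}$. The charge of the piece is $\sigma=\sum s_i$.

(P) Two $K$-lines with one slit at a site $m_0$, called the \emph{pivot}, whose parameter $t$ has any size. Further slits are opened at distinct points $\zeta_i$ of its annulus where $K=m_i=m_0+l_i$, with $l_i\ge1$ and $4t\not\approx-l_i^2$. Here $w_0=c\,\zeta^\sigma\prod\big(\frac{\zeta-\zeta_i}{\zeta-t/\zeta_i}\big)^{s_i}$, and $\sigma$ is the charge of the piece.

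\smallskip
The \emph{degree} of the piece is $\sum s_im_i$ for (T) and (E), and $\sigma m_0+\sum s_il_i$ for (P). Let $C_i(K-m_i)^{s_i}$ be the leading term of $w_0$ at the $i$-th slit. To leading order, equivariance of $w$ means
\begin{equation}\label{eq}
C_i^2\,t_i^{s_i}=q^{2m_i},\qquad\text{and for a pivot}\qquad c^2\,t^\sigma\prod(\zeta_i^2/t)^{s_i}=q^{2m_0}.
\end{equation}
The height of a piece (E) or (P) is that of $c$. In (E), $s_i$ has the sign of $m_i$ minus the height. In (T) and (P), $s_i>0$.

The Weierstrass points of a slit lie over $\{\omega_0,\omega_1\}$ if its site is even, and over $\{\omega_2,\omega_3\}$ if it is odd. They lie over the same half-period exactly when its weight is even, and then either half-period of the pair occurs for a suitable root $t_i$ of \eqref{eq}.

\hd{Lemma 3.3.} \emph{Fix the charge $\sigma$, the degree and the number of slits. After removing finitely many \textup{exceptional} discs $\{c\approx c_*\}$ at each integral height, the solutions of \eqref{eq} of kinds \textup{(E)} and \textup{(P)} form a finite \'etale covering $\cT$ of the $c$-line $\Gm$.}

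\emph{Take a piece \textup{(E)} of height close to one of its sites $m_0$. Over heights close to $m_0$, it is joined in $\cT$ to pieces of each of the following forms.}
\begin{enumerate}
\item \emph{\textup{Exchange.} For any set of integers $l\ge1$, interchange the contents of the sites $m_0\pm l$. Weights and half-periods are carried along. Adjust the charge at $m_0$ to keep $\sigma$. This charge must remain nonzero, and the new height is below $m_0$ if it is positive.}
\item \emph{\textup{End}, if $\sigma\ne0$. This is a piece \textup{(P)} with $|t|>1$. For each $l$, the contents of $m_0+l$ lie near one Weierstrass point of the pivot and those of $m_0-l$ near the other, in whichever order we wish.}
\end{enumerate}

\pf For bounded height there are finitely many systems of sites and charges. In case (E) the equations are Kummer equations. The same holds in case (P) with $|t|>1$, where $\zeta_i\approx\pm\sqrt t$; if $\sigma=0$ this case forces $c^2\approx q^{2m_0}$, which we exclude. A piece (P) with $|t|<1$ is a piece (E): the $i$-th slit has site $m_0+l_i$ if $\zeta_i\approx l_i$, and site $m_0-l_i$ if $\zeta_i\approx-t/l_i$. The two systems agree up to $\approx$, and Hensel's lemma identifies their solutions.

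For $|t|=1$, let $V$ be the curve over the residue field with function field generated by $\sqrt t$ and the $\sqrt{4t+l^2}$, where $l$ runs over the distinct $l_i$. These square roots are independent, so $V$ is irreducible. The function $\Phi=t^\sigma\prod(\zeta_i^2/t)^{s_i}$ has its zeros and poles over $t=0,\infty$. Exclude its critical values and its finite nonzero values at the punctures. Then \eqref{eq} is finite \'etale at height $m_0$, and its branches at the zeros and poles of $\Phi$ are the charts just described.

For the given piece, $\Phi$ has nonzero order at the corresponding point over $t=0$, so it is not constant. Each component of the covering of $V$ defined by the $t_i$ surjects onto $V$. It therefore reaches every choice of signs over $t=0$ and over $t=\infty$.\fin

\hd{3.4.} Consider the $k$-line with $\tau k=-k$, $p=\infty$ and
$$K_0=\epsilon^{-1}k\prod_{j=1}^e(k^2-\xi_j^2).$$
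Put $\xi_0=0$. Let $D_j$ be the largest open disc around $\xi_j$ containing no other zero of $K_0$. Then $K_0$ is a coordinate on $D_j$, of radius $r_j$ say. Assume all $r_j>1$. Open in $D_0$ the slits of a piece (T). For $j\ge1$, open in $D_j$ those of a piece (E) or (P), of charge $\sigma_j$, with $|t|<r_j^2$. The sign in (T) and the constants $c_j$ are fixed by the outer model function:
$$\prod_{i\ge1}\Big(\frac{k-\xi_i}{k+\xi_i}\Big)^{\sigma_i}\approx c_jK_0^{\sigma_j}\quad\text{on } D_j .$$

\hd{Proposition 3.5.} \emph{Suppose no $c_j$ is exceptional. The slit parameters for which this curve has an equivariant morphism $(w,K)$ to $S$ with the given charges correspond bijectively, through $\approx$, to the solutions of \eqref{eq}. The correspondence is analytic in $(\epsilon,\xi)$. The degree over $X$ is the sum of the degrees of the pieces.}

\emph{The same holds for a single piece \textup{(T)}, which gives a tail, and for a single piece of charge $0$, which gives a bridge. It also holds for slits with $|t_i|<1$ in any disjoint discs $\{|K_0-m_i|<1\}$ of the $k$-line, centred at points $k_i$, with model $\prod\big(\frac{k-k_i}{k+k_i}\big)^{s_i}$.}

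\pf The curve is a hyperelliptic Mumford curve. Each slit gives an involution $\iota_i$ of its universal cover, with $K\circ\iota_i=2m_i-K$. By the theory of theta products (\cite{MD}, \cite[II, VI, IX]{GP}), there is a unique invertible function $w$ with constant factors of automorphy, the given orders on the annuli, and the given value at infinity. It depends analytically on the parameters. The products $Q_i=w\cdot(w\circ\iota_i)$ are constants, and $(w,K)$ is an equivariant morphism exactly when all $Q_i=q^{2m_i}$.

On each chart $w$ and its model have the same slopes, so their ratio is $\approx1$. Hence $Q_i$ is $\approx$ the left side of \eqref{eq}, uniformly on affinoid sets of parameters. The logarithmic Jacobian of \eqref{eq} in the unknowns $t,t_i$ is triangular with unit diagonal. Hensel's lemma gives the correspondence. The degree is half the sum, over the edges of the skeleton, of the slope of $w$ times the change of height. This is the stated number.\fin

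\medskip A connected family of such covers is smooth, so its Zariski closure is irreducible. Closing the slits recovers $K_0$ up to a scaling of $k$. Thus, as $(\epsilon,\xi)$ varies, the family has $e$ moduli. If its general member is unramified at $p$, it is Zariski dense in exactly one component of $M_X(n,d,\gamma)$. We use this fact without further mention.

\hd{Lemma 3.6.} \emph{Let $\Gamma\to\PP^1$ be a smooth double cover and $\iota:\Gamma\to S$ an equivariant morphism, with $\iota^*C_0$ of degree $N'>0$ lying over $\infty$. Then $\{|K|\le1\}\subset\mathbb A^1$ is a finite union of closed discs. Define the multiplicity and the height of a disc as the degree of the reduction $\overline K$ and the height of $w$ above its boundary point. The multiplicities add up to $N'$.}

\emph{Over a disc of multiplicity $1$, $\iota$ is a piece \textup{(T)}, up to translation by a fixed point of $\tau$. A disc of non-integral height has even multiplicity. If that multiplicity is $2$, $\iota$ is a piece \textup{(E)} over it.}

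\pf The function $\log\max(1,|K|)$ is well defined and subharmonic on $\mathbb A^1$. It is harmonic where it is positive, and has slope $N'/2$ at infinity. This gives the first assertions. A point fixed by $\tau$ has integral height, so a boundary point of non-integral height has two preimages.

In the two cases considered, $\overline K$ is a coordinate on each residue curve, and it is constant above each residue disc. If a residue disc contains a branch point, this constant is an integer $m$. The residue characteristic is $0$, so $(K-m)^2$ is single-valued on the residue disc, and it vanishes at the branch points. It has exactly two zeros there, except at the centre in the first case, where it has one. Away from the centre we can thus write $(K-m)^2=x^2-4t$ for some coordinate $x$. This is a slit, with $2\zeta=K-m+x$.\fin

\medskip In particular, in each degree there are finitely many tails, and finitely many bridges over a given base point of non-integral height. We only consider bridges at such heights.

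\hd{3.7.} Arrange the sites in two \emph{rows}, $0,2,-2,4,-4,\dots$ and $1,-1,3,-3,\dots$, by increasing distance from $\frac12$. Put
$$\ell(\nu)=\tfrac12(\nu_0+\nu_1,\ \nu_0-\nu_1,\ \nu_2+\nu_3,\ \nu_2-\nu_3).$$
A system of slits of type $\nu$ has $\ell_1$ slits in the even row, and at least $|\ell_2|$ of them have even weight. The \emph{standard list} for $(\ell_1,\ell_2)$ consists of $|\ell_2|$ slits of weight $2$, all over the half-period indicated by the sign of $\ell_2$, followed by $\ell_1-|\ell_2|$ slits of weight $1$. The same applies to the odd row and $(\ell_3,\ell_4)$. So a piece (E) of degree $n'$, type $\nu$ and height in $(0,1)$ satisfies
\begin{equation}\label{en}
n'-\tfrac12\sigma=\sum|s_i|\,|m_i-\tfrac12|\ \ge\ \tfrac12\sum\ell_r^2=\tfrac14\nu^{(2)}.
\end{equation}
Equality holds when the standard lists fill the first sites of the rows.

\hd{Lemma 3.8.} (1) \emph{A tail of type $\mu$ has degree at least $\frac12(\mu^{(2)}-1)$. For each $\mu\in\N^4$ with $\mu^{(1)}$ odd, exactly one tail $Z_\mu$ attains this bound.}

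(2) \emph{A bridge of type $\nu$ has degree at least $\frac14\nu^{(2)}$. The bound is attained if the $\nu_i\ge0$ all have the same parity, unless $\nu=2\mu$ with $\mu^{(1)}$ odd.}

\pf (1) After a translation, $\ell_1$ and $\ell_2$ are half-integers. The degree is least for the following arrangement only. The centre lies over the half-period indicated by $\ell_2$. The sites $2,4,\dots$ carry a standard list of $\ell_1-\frac12$ slits, of which $|\ell_2|-\frac12$ have weight $2$. The sites $1,3,\dots$ carry the standard list for $(\ell_3,\ell_4)$. The degree is then $\sum\ell_r^2-\frac12$, and the half-periods determine the roots $t_i$.

(2) Use \eqref{en}. The standard lists have total charge $[\ell_3]+[\ell_4]-[\ell_1]-[\ell_2]$, where $[\,\cdot\,]\in\{0,1\}$ is the parity. This is $0$ in the stated cases.\fin

\hd{Proposition 3.9.} \emph{Start from a cover as in \textup{\textbf{3.4}} whose $c_j$ have non-integral heights, and let $\epsilon\to0$. The limits, as $\xi$ varies, are dense in a boundary family. The pieces of charge $0$ become bridges. Every other piece reaches an end, and gives two tails and a slit of the core, of charge $\sigma_j$, at the site of the pivot. Every component $M'$ has a boundary family.}

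\pf Some $\sigma_j$ is nonzero, since otherwise all $|c_j|=1$. For fixed $\xi$, $c_j$ is a constant times $\epsilon^{\sigma_j}$. Lift the path $\epsilon\to0$ by \textbf{3.3}. A piece that is not an end has degree at least $\sigma_j$ times its height, so each charged piece eventually becomes an end. Then $\epsilon^2t$ and the $t_i$ are $\approx$ constants, and they extend analytically to $\epsilon=0$. The pivots keep a fixed size in the $k$-line and produce the core, on which $K=\infty$. The regions where $K$ is bounded produce the tails and the bridges. The marked core determines $\lim\epsilon K$ up to a factor, hence $\xi$ up to scaling. So the marked cores have $e-1$ moduli. The finiteness noted after \textbf{3.6} shows that the limits are dense in a component of the space of degenerate covers.

Now choose $e$ general points of $S\setminus C_0$ with $|K|\le1$, $\overline K\notin\Z$, and distinct heights in $(0,1)$. By \textbf{2.2}, a general member of $M'$ passes through them. Each point lies above a disc of \textbf{3.6}, in a residue disc without branch points, so that disc has the height of the point. We obtain $e$ discs of even multiplicity. Since $N=2e+1$, they all have multiplicity $2$, and there is just one more disc, of multiplicity $1$. All finite branch points lie in these discs. Closing the slits gives a line with an odd polynomial $K_0$ of degree $N$. So the cover is as in \textbf{3.4}.\fin

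\section{Moves inside a component}

\hd{4.1.} In \textbf{3.4} take $|\xi_j|=1$ and $|\xi_i-\xi_j|=\delta$ for $1\le i<j\le e$. Assume that $\sigma=\sum\sigma_j>0$ and $\delta^\sigma=|q|^\theta$ with $0<\theta<1$. Since $\sigma\ne0$, these covers are unramified at $p$. The radii $r_1,\dots,r_e$ have a common value $r$, and
\begin{equation}\label{c}
c_j\approx a_j\,\epsilon^{\sigma_j}\prod_{i\ne j}(\xi_j-\xi_i)^{\sigma_i-\sigma_j},\qquad |c_j|=|q|^\theta r^{-\sigma_j},
\end{equation}
where $a_j$ is a constant times a power of $\xi_1$.

A \emph{state} is a connected component of the family of covers obtained for $r$ close to $1$. It has a tail, given by the piece (T), and $e$ pieces (E). By its slits we mean those of the pieces (E). Their charges are positive at sites $\ge1$ and negative at sites $\le0$.

A \emph{star} is a marked core obtained in this setting for $\epsilon=0$. Stars exist with any list of at most $e$ slits obeying this sign rule and $\sigma>0$: use pivots without further slits. We write $p_1$ for the Weierstrass point $k=0$ of a star.

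\hd{Lemma 4.2.} \emph{Suppose a boundary family of $M'$ contains a degenerate cover whose marked core is a star. Then $M'$ contains a state whose tail is the tail at $p_1$. Its pieces of charge $0$ are the bridges, and its other pieces are joined in $\cT$ to the ends given by the slits of the star and their tails.}

\pf Take a general point of $M'$ close to the degenerate cover. Its set $\{|K|\le1\}$ is close to that of the tails and bridges, so \textbf{3.6} applies. Close the small slits. Over the disc of each slit of the star there remain two branch points, and they are the two zeros of $(K-m_0)^2$. So they form a slit too. The cover is therefore as in \textbf{4.1}, with $r$ large. Now let $r$ decrease to $1$.\fin

\medskip Fix compatible roots of unity $\eta_s$. To \emph{twist} a piece is to replace each $t_i$ by $\eta_{s_i}^{-2}t_i$. This is the monodromy of \eqref{eq} when $c$ turns once.

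\hd{Lemma 4.3.} \emph{Let $M'$ contain a state.}
\begin{enumerate}
\item \emph{Distribute its slits in any way among $e$ pieces, at most one per site in each piece. Then $M'$ contains a state with this distribution and the same tail.}
\item \emph{If the $\sigma_j$ are not all equal, the charged pieces can be moved in $\cT$ independently of one another, at heights $>\theta$ if $\sigma_j>0$ and $<\theta$ if $\sigma_j<0$. The states and boundary families so obtained belong to $M'$.}
\item \emph{If $\sigma=1$, twisting any one piece gives a state of $M'$.}
\end{enumerate}

\pf (1) Let $r$ decrease to $1$ and use the last case of \textbf{3.5}. On the disc containing $\xi_1,\dots,\xi_e$, $K_0$ reduces to a general polynomial $R$ of degree $e$, and the slits at the site $m$ sit at roots of $R-m$. The discriminants of the various $R-m$ are distinct irreducible hypersurfaces. So the monodromy group on all these roots is a product of symmetric groups, and all distributions occur in one connected space. Every component of the finite \'etale covering \eqref{eq} surjects onto that space.

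(2) If $\sigma_i\sigma_j\ne0$, then $c_i^{\sigma_j}/c_j^{\sigma_i}$ is independent of $\epsilon$. By \eqref{c} it is a nonconstant monomial in the differences of the $\xi$'s. Indeed its total degree is $\sigma(\sigma_j-\sigma_i)$, and if $\sigma_i=\sigma_j$ it involves $\xi_i-\xi_l$ whenever $\sigma_l\ne\sigma_i$. So for general $\xi$ the exceptional discs of different pieces are disjoint in the $\epsilon$-disc.

Each piece defines a finite \'etale covering of the $\epsilon$-disc minus its own exceptional discs. It is split near $\epsilon=0$, by the proof of \textbf{3.9}. Our family is the fibre product of these coverings. A common subcover of the Galois closure of one factor and that of the others extends over the whole disc. It is trivial, as discs are simply connected in residue characteristic $0$ \cite[6.3]{Be}. Hence fibre products of connected components are connected.

(3) Let $L\subset\Z^e$ be the group of twists that preserve $M'$, and let $(v_j)$ be the standard basis. The units $\epsilon$, $\xi_1$ and $\xi_i-\xi_j$ are multiplicatively independent modulo constants and powers. By Kummer theory and \eqref{c}, $L$ contains $\sum\sigma_jv_j$ and the $(\sigma_j-\sigma_i)(v_i-v_j)$. By (2) it contains each $\sigma_jv_j$, hence each $\sigma_jv_i+\sigma_iv_j$. Summing the latter over $i<j$ and adding $\sum\sigma_jv_j$ gives $\sum v_i$. Summing them over all $i$ gives $v_j+\sigma_j\sum v_i$. So $L=\Z^e$.\fin

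\hd{Lemma 4.4.} \emph{Let $M'$ contain a state with $\sigma=1$ and with two slits of weights $s,s'$ at the same site. They can be replaced, within $M'$, by slits of weights $a$ and $s+s'-a$ for some $a\in\{1,2\}$. The tail and the sites, weights and half-periods of the other slits are unchanged. Moreover $a=1$ unless all four Weierstrass points lie over one half-period.}

\pf Let $m$ be the site and $b=s+s'$. In the space used for \textbf{4.3}(1), make the two roots of $R-m$ collide. Choose $K_0$ with $K_0-m=x^2$ on a disc $D=\{|x|<1\}$. Replace $D\cup\tau D$ by the curve $\widehat D=\{(K-m)^2=f(x)\}$, where $f$ is a monic centred quartic with distinct roots in $D$. The existence of $w$ is the triviality of a line bundle. So it defines a closed analytic subset of the space of $f$ and of the other slit parameters.

For $f$ close to $(x^2-v)^2$ we have our two slits, near $\pm\sqrt v$. By \textbf{3.5} they form an analytic curve in $M'$, with parameter $v$. As $|v|$ decreases, the height at which the two slits separate tends to $m$. The four roots of $f$ become equidistant when it reaches $m$. The parameters stay in a compact set, so this path has a limit point on our curve.

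The residue curve $V$ at this point carries a family of genus one curves $E$, with points $P^\pm$ over $x=\infty$ and $\mathrm{div}\,\overline w=\pm b(P^+-P^-)$. Let $a$ be the largest integer such that $w$ has an $a$-th root on $\widehat D$. Then $P^+-P^-$ has order $b/a$. The map from $V$ to the modular curve $X_1(b/a)$ is nonconstant, because the branch by which we arrived maps to a cusp. So it is surjective. Our analytic curve has no boundary, so every point of the complete curve $V$ gives a branch of it.

Leave by a branch over a cusp where $P^+-P^-$ lies at the fraction $a/b$ of the cycle of the Tate curve. Along this branch the roots of $f$ form two pairs. These are slits, and harmonicity of the height gives them weights $a$ and $b-a$. Increasing $|v|$ and then $r$ brings us back to a state.

It remains to control $a$. It divides $u=\gcd(s,s')$. The obstruction to a $u$-th root of $w$ on $\widehat D$ is its monodromy along the loop through the two slits. This is a $u$-th root of unity of order $u/a$, and it is $\approx t_1^{\pm s/u}t_2^{\mp s'/u}$ times a factor independent of the slit parameters $t_1,t_2$. Twisting the first slit multiplies it by $\eta_u^{\pm2}$. By \textbf{4.3}(3) we can thus arrange beforehand that $a\le2$. If $w=W^2$ on $\widehat D$, then $W\cdot(W\circ\tau)$ is constant, so $w$ takes one value at the four Weierstrass points.\fin

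\medskip Give an absent slit the charge $0$, so that each site has $e$ entries. The \emph{sorted distribution} assigns these to the pieces $1,\dots,e$ in decreasing order of charge. Then $\sigma_1>0$. A state is \emph{mixed} if some distribution has a piece of negative charge, that is, if $\sigma_e<0$ for the sorted one. Let $A\le0<B$ be its occupied sites nearest to $\frac12$ on either side.

\hd{Proposition 4.5.} \emph{Consider the mixed states of $M'$ with given tail, given $\sigma$, and given affine span in $\Z$ of the occupied sites. Choose one with $B-A$ minimal, and then with maximal total weight. For every $l\ge1$, each weight at $B+l$ is at most each weight at $B-l$, and each weight at $A-l$ is at most each weight at $A+l$. The affine span is $A+(B-A)\Z$.}

\pf The total weight is at most $2n$, so the choice is possible. Use the sorted distribution. Piece $1$ has a slit at $B$, the largest weight at $B+l$ and the smallest at $B-l$. If the former exceeds the latter, exchange them by \textbf{3.3} and \textbf{4.3}(2). The charge at $B$ increases, so we can return to the height $\theta$. If the slit has landed in $(A,B)$, the final piece has a site in $(A,B)$, since any pivot met on the way remains occupied. Otherwise the total weight has increased. Piece $e$ and the affine span are unchanged, so both cases contradict our choice. The same argument applies to piece $e$ and the pivot $A$.

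Reflections in $A$ and $B$ carry any site outside $A+(B-A)\Z$ inwards until it falls in $(A,B)$. By the inequalities, such a site is empty.\fin

\hd{Proposition 4.6.} \emph{Let $M'$ contain a mixed state with tail $Z$ of type $\mu$, with $\sigma=1$, and whose sites span $\Z$ affinely. Then $M'$ contains the following mixed state with tail $Z$. The rows are filled in order, $e$ slits per site, by the standard lists for $\ell(\gamma-\mu)$. The weight of the first slit of each row is increased by an even integer $\ge0$. The distribution is sorted. This \textup{normal form} depends only on $(n,d,\gamma)$, $Z$ and the place.}

\pf Choose the state as in \textbf{4.5}, so that $(A,B)=(0,1)$, and then with $\sum s_i^2$ maximal. The weights do not increase along the rows. Spreading two weights at one site further apart keeps a state mixed and increases $\sum s_i^2$. So, by \textbf{4.4}, two slits of weights $s\ge s'$ at one site satisfy one of two conditions: either $s'=1$, or $s'=2$, $s$ is even and both lie over the same half-period. Since $e\ge2$, every slit but the first of its row has weight at most $2$, and the even weights come first.

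Suppose a site other than $0,1$ carries a slit of weight $2$. The previous site of the row is then filled with even weights over one half-period, and one of them is $2$. Exchange these two slits of weight $2$ as in \textbf{4.5}. The new state is again optimal, so the two lie over the same half-period. Thus the lists are as stated.

The degree determines the first weight at the site $1$, and then $\sigma=1$ determines the first weight at the site $0$. For a slit of weight at most $2$, the half-periods determine the root $t_i$. The two first slits lie in the pieces $1$ and $e$. Twisting these pieces permutes transitively their roots $t_i$ with given half-periods. By \textbf{4.3}(3), all these choices belong to $M'$.\fin

\section{The cores of a primitive component}

We prove irreducibility by induction on $g$, for all $d\ge3$ and all curves $X$ with transcendental invariant at once. A core has genus $h\le e<g$.

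\hd{Lemma 5.1.} \emph{Let $2\le h\le e$. Let $\beta\in\N^4$ satisfy $\beta^{(1)}=2h+2$, $\beta_i\le n_0$ and $\beta_i\equiv n_0\pmod2$, with $\beta_0$, $\beta_1$ and $\beta_2+\beta_3$ positive. There is a primitive star of degree $n_0$ with $\beta_i$ Weierstrass points over $\omega_i$, with $\sigma=1$, and with set of sites $\{0,1\}$ or $\{-1,1\}$. Every primitive core with these invariants, marked at any Weierstrass point $p_1$ over $\omega_1$, can be deformed to such a star.}

\pf Slits at one site can have total weight $u$ and put $(x,y)\ne(0,0)$ points over the two half-periods, provided $x,y\le u$ and $x\equiv y\equiv u$. If $\beta_0+\beta_1\ge4$, put total weight $n_0$ at the site $1$ and $n_0-1$ at the site $0$. Otherwise $\beta_0=\beta_1=1$ and $n_0$ is odd. Then put total weight $\frac12(n_0\pm1)$ at the site $\pm1$. If $u$ is the even one of these two numbers, its site receives $\min(u,\beta_i-1)$ points over $\omega_i$ for $i=2,3$. These stars are primitive, because $\sigma=1$ and $1$ is a site.

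The unmarked primitive cores with given invariants form an irreducible family. For $h\ge3$, a general core is unramified at $p$ and has osculating order $h$, by the dimension count \textbf{2.2}. So the induction hypothesis applies. For $h=2$ and $n_0\ge3$, Kani \cite{Ka} proved that the normalized primitive covers form an open subset of the connected modular curve $X(n_0)$. Their $\beta$ is $(3,1,1,1)$ or $(0,2,2,2)$, and the other covers are their translates by half-periods. The case $n_0=2$ is immediate.

It remains to move the marked points when $\beta_0+\beta_1\ge4$. Let $p'$ be a Weierstrass point of a slit at the site $0$. Seen from the point where the $\xi_j$ separate, the pair $\{p,p_1\}$ is itself a slit of weight $1$ at the site $0$. The slits of a core can be placed freely, so the proof of \textbf{4.4} applies to these two, with $a=1$.

Label the four branch points of $E$ and take the first as origin. The point $bP^+\in E[2]$ is the sum of the branch points at which $\overline w$ takes the same value as at the origin. The group $\Gamma(2)$ acts transitively on the points $P^+$ with $2P^+$ of order $b$ and with given $bP^+$. So two labellings that differ by a transposition of points over one half-period lie on the same modular curve. Leave by the cusp through which we came, with two such labels transposed. We return to a star in which $p'$ has replaced $p$ or $p_1$.\fin

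\medskip Call a boundary family \emph{regular} if its core is primitive of genus at least $2$. Let $M'$ be a component consisting of primitive covers.

\hd{Proposition 5.2.} \emph{If some core of $M'$ has genus at least $2$, then $M'$ has a regular boundary family.}

\pf Among these cores choose $\Gamma_0$ such that the maximal isogeny $X_0\to X$ through which it factors has least degree $I$. At a place, this isogeny has the form $w=w_1^\sigma$, and a period of $X_0$ maps to $q^{2H}$, where $I=\sigma H$. Suppose a Weierstrass point $p_1$ of $\Gamma_0$ lies over $-1\in X_0$. Apply \textbf{5.1} over $X_0$, with $\delta$ close to $1$. By \textbf{4.2}, $M'$ contains a mixed state of charge $\sigma$, and the gcd of its sites divides $H$.

Apply \textbf{4.5}, and send the pieces $1$ and $e$ to ends at the pivots $B$ and $A$. The new core has genus at least $2$. Its maximal isogeny has degree at most $\sigma\gcd(A,B)$. By minimality $\gcd(A,B)=H$, so all sites are divisible by $H$. Hence, after removing the tail at $p_1$, the original degenerate cover lifts to $\Gm/q^{2H\Z}$. In other words, its monodromy in $\ker(X_0\to X)$ consists of roots of unity at this place.

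Let $W$ be any tail or bridge. The Weierstrass points of $\Gamma_0$ lie over at least three half-periods of $X_0$, in numbers of equal parity. So, apart from the base point of $W$, there are such points over two distinct nonzero half-periods. By \textbf{3.1} we can use these as $p_1$ at two places whose groups of $2I$-th roots of unity meet trivially. Thus $\Gamma_0\cup W$ lifts to $X_0$. This holds for every $W$, so the whole degenerate cover lifts, and so do the nearby members of $M'$. Therefore $I=1$.\fin

\hd{Proposition 5.3.} \emph{If all cores of $M'$ have genus $1$, then $\widetilde g=0$.}

\pf Choose a boundary family whose core $X_0$ has least degree. Fix a place and write this degree as $\sigma H$, as above. With general marked points of height $\theta$, the core is a star. So $M'$ contains a state with one piece $P$ of charge $\sigma$ and $e-1$ pieces of charge $0$. Let $T$ be one of the latter. We can move $P$ by \textbf{4.3}(2). We can move $T$ anywhere in its component of $\cT$, since the boundary family is open in a product of $e-1$ curves of bridges. We can also reflect $T$ about $0$ or $H$, by interchanging its base points.

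\emph{The charges are rigid.} No state of $M'$ has two charged pieces. By \textbf{4.3}(1), all the pieces therefore have equal charges at every site, except that $P$ has $\sigma$ more at one site $m_*$. The degrees of $P$ and $T$ differ by $\sigma m_*$, and moves preserve degrees. So moving one of $P,T$ and returning to the height $\theta$ never changes its charges.

By minimality $P$ meets no pivot in $(0,H)$. We may thus assume that it has a slit at $H$. Moreover, at heights in $(0,H)$, neither $P$ nor $T$ ever has a site in $(0,H)$.

If $H$ is a site of $T$, an exchange as in \textbf{4.5} shows that its weight at $H+l$ is at most its weight at $H-l$. If not, move $T$ just above $H$ and reflect it: the two weights are equal. Likewise its weight at $-l$ is at most its weight at $l$. The inequalities about $H$ also hold for $P$. It follows that all sites of $T$ lie in $H\Z$, and then that $m_*\in H\Z$. This holds at every place, so $X_0=X$ by the last paragraph of \textbf{5.2}. Hence $\sigma=H=1$.

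\emph{Both pieces consist of standard lists.} The weights at a site differ by at most $1$, in every state of charge $1$. By \textbf{4.4} they are therefore at most $2$, and slits of weight $2$ at one site lie over one half-period. The weights of $T$ do not increase along the rows. The same holds for $P$, by its inequalities about $1$. Finally, exchange two consecutive slits of weight $2$ in $T$ (or reflect $T$), or two such slits of $P$ about the pivot $1$. Comparing with the other piece at a site different from $m_*$ shows that they lie over the same half-period.

\emph{Conclusion.} All the bridges thus have the same type $\nu=2\lambda$, and degree $\lambda^{(2)}$. Let $n_k$ and $\mu_{(k)}$ be the degree and type of the tail over $\omega_k$. Then $P$ has degree $1+n_2+n_3$ and type $\nu_P=\mu_{(2)}+\mu_{(3)}$, and $(\nu_P-\nu)^{(2)}=2$. Put $I_k=2n_k+\lambda^{(2)}-2\lambda\cdot\mu_{(k)}$. Equality in \eqref{en} gives
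$$I_2+I_3=\tfrac12(\nu_P-\nu)^{(2)}-1=0.$$
Changing the place gives $I_1=I_2=I_3=0$. Adding up degrees and types, $2n-2=2\lambda\cdot\gamma-N\lambda^{(2)}$. Hence $4\widetilde g=3-(\gamma-N\lambda)^{(2)}\le3$.\fin

\section{Irreducibility and existence}

Call a tail of type $\mu$ over $\omega_k$ \emph{good} if $k\ne0$ and $\mu_0+\mu_k<\gamma_0+\gamma_k$. For a tail over $\omega_0$ or $\omega_k$, the sum $\mu_0+\mu_k$ is odd. So, in a boundary family, a tail over $\omega_k$, $k\neq0$, is good as soon as another tail lies over $\omega_0$ or $\omega_k$.

A regular family has at least three good tails. Indeed, if some tail lies over $\omega_0$, all tails over nonzero half-periods are good, and there are at least three. If none does, the core has odd degree and some $\omega_k$ carries at least three tails.

\hd{Proposition 6.1.} \emph{If a regular boundary family of $M'$ has a good tail $Z$ over $\omega_k$, then $M'$ contains the normal form with tail $Z$ at every place where $\omega_k=-1$. Hence two components coincide if they have regular boundary families with a common good tail.}

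\pf Apply \textbf{5.1} with $p_1$ the base point of $Z$, and then \textbf{4.2}. We get a mixed state with $\sigma=1$ and tail $Z$. The affine span of its sites contains $1+2\Z$. Some even site is occupied, because $Z$ is good. So \textbf{4.6} applies.\fin

\hd{Lemma 6.2.} \emph{Suppose a regular boundary family of $M'$ has a tail over $\omega_k$. Then $M'$ has one with a tail over $\omega_k$ whose type satisfies $-1\le\mu_i-\gamma_i/N<1$ for all $i$.}

\pf Put $N_W=1$ for a tail $W$ and $N_W=2$ for a bridge. These numbers add up to $N$. Let $Z$ be our tail, and suppose $\mu_i\ge\gamma_i/N+1$. Then $\mu_i\ge2$. Put $\kappa=\mu_i-1$. By averaging, some other tail or bridge $W$ has a type $\nu$ with $\nu_i\le N_W\kappa-1$. Transfer $2$ from $\mu_i$ to $\nu_i$, and transfer $2\kappa$ from the degree of $Z$ to that of $W$. The bound of \textbf{3.8} drops by $2\kappa$ for $Z$ and rises by $2(\nu_i+1)/N_W\le2\kappa$ for $W$. So the new invariants satisfy these bounds and the congruences. If $\mu_i<\gamma_i/N-1$, put $\kappa=\mu_i+1$, choose $W$ with $\nu_i\ge N_W\kappa+1$, and transfer in the opposite direction.

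Realize the two new types in minimal degree by \textbf{3.8}, and add the even surplus to the degree of the core. There is one exception, a bridge of type $2\mu'$ with $\mu'^{(1)}$ odd. By parity its assigned degree is at least $\mu'^{(2)}+1$. We replace it by two tails $Z_{\mu'}$. The core then gains two Weierstrass points over one half-period, and at least $2$ in degree.

In all cases \textbf{5.1} provides a primitive star with the new invariants. By \textbf{3.5} and \textbf{3.9} we obtain a regular boundary family of some component of $M_X(n,d,\gamma)$. One of the three good tails has not been touched, so this component is $M'$ by \textbf{6.1}. Now iterate.\fin

\medskip Let $J=J_1\times\dots\times J_4$ be a product of unit intervals with integral endpoints. Define $\mu^+(J)$ and $\mu^-(J)$ by requiring that $2\ell(\mu^+)$ be the vertex of $J$ with parities (even, even, odd, odd), and that $2\ell(\mu^-)$ be the opposite vertex.

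\hd{Lemma 6.3.} \emph{Let $M'$ contain a normal form with tail of type $\mu$, and put $\ell=\ell(\gamma-\mu)$. Let $J$ contain $\ell/e$. Assume that $J_2=\pm J_1$ if $\ell_1=|\ell_2|\in e\Z$, and that $J_4=\pm J_3$ if $\ell_3=|\ell_4|\in e\Z$. Then $M'$ has a regular boundary family containing the given tail and two further tails $Z_{\mu^+}$ and $Z_{\mu^-}$.}

\pf Apart from its weight at the site $1$, piece $1$ consists of standard lists, for a vector $x$ say. If $e$ divides $\ell_r$, then $x_r=\ell_r/e$. Otherwise the sorted distribution makes $x_r$ the endpoint $2\ell_r(\mu^+)$ of $J_r$.

Send this piece to an end at the pivot $1$. By \textbf{3.3}(2), one of the two resulting tails can be given either Weierstrass point of the pivot and, for each $l$, the contents of either site $1\pm l$. If $x_r$ has the parity of $2\ell_r(\mu^+)$, the corresponding slits are shared equally, and this tail has $2\ell_r=x_r$. Otherwise one binary choice gives $2\ell_r=x_r\pm1$. It is made at the last slit concerned, or at the pivot when $r=4$ and $x_4=0$. The two choices in a row are independent, unless both concern the same slit of weight $2$. That happens only in the cases covered by our assumption on $J$. So we can obtain the arrangement of \textbf{3.8}(1) for $\mu^+$.

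In the same way piece $e$, at the pivot $0$, gives $Z_{\mu^-}$. By \textbf{4.3}(2) both choices can be made at once. The core has $\sigma=1$ and slits at $0$ and $1$, so the family is regular.\fin

\hd{6.4. Proof of irreducibility.} Let $M'$ and $M''$ be primitive components. By \textbf{2.2} we may assume $\widetilde g>0$. By \textbf{3.9}, \textbf{5.3} and \textbf{5.2}, both have regular boundary families.

There is $k\ne0$ such that both families have a tail over $\omega_k$ and $\gamma_0+\gamma_k\ge3$. Indeed, if one core has odd degree, it has tails over all nonzero half-periods, and we take the half-period of a good tail of the other family. If both degrees are even, each core has at least two tails over each of two nonzero half-periods, and we take a common one. Choose the place so that $k=1$.

By \textbf{6.2} we may assume that the types $\mu',\mu''$ of these two tails satisfy its inequalities. For $i=0$ or $i=1$ we have $\gamma_i\ge2$, hence $\mu'_i,\mu''_i<1+\gamma_i/N<\gamma_i$. So both tails are good, and $M'$, $M''$ contain the corresponding normal forms.

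The entries of $\mu'-\mu''$ have equal parity and absolute value at most $1$. So $\ell(\gamma-\mu')$ and $\ell(\gamma-\mu'')$ differ in at most one coordinate per row, and by at most $1$. We can therefore choose one $J$ that satisfies the hypotheses of \textbf{6.3} for both. To see that the extra condition can be met, suppose one of the vectors has $(\ell_1,|\ell_2|)=(u,u)$ with $e\mid u$. The other has $(u,u)$, $(u+1,u)$ or $(u,u-1)$. In absolute value, take both intervals above $u/e$ in the first two cases, and both below in the third.

Thus $M'$ and $M''$ have regular boundary families containing the same tails $Z_{\mu^+}$ and $Z_{\mu^-}$. The first lies over $\omega_2$ or $\omega_3$. If the second lies over $\omega_0$, the first is good. Otherwise the second lies over $\omega_1$ together with another tail, so it is good itself. By \textbf{6.1}, $M'=M''$.\fin

\hd{6.5. Proof of existence.} Assume (a), (b), (c), and fix a place. Choose $J$ containing $2\ell(\gamma)/N$, with $J_1$ equal to $|J_2|$ or to its right, and $J_3$ equal to $|J_4|$ or to its right. Then $\mu^\pm\in\N^4$ have odd sums, and $(\mu^+-\mu^-)^{(2)}=2$.

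Put $\gamma'=\gamma-\mu^-$. The vector $\ell(\gamma')$ is integral. Each number $2\ell_r(\gamma')-4e\,\ell_r(\mu^-)$ equals $2\ell_r(\gamma)-2N\ell_r(\mu^-)$. It is even and at most $N$ in absolute value, hence at most $2e$. So $\ell(\gamma')/e\in J$. It follows that $\gamma'\in\N^4$: in a row where the two intervals coincide up to sign, the smaller entry of $\gamma'$ equals that of $\gamma$. Also $\ell_3(\gamma')>0$, because $\gamma_2+\gamma_3>0$.

Take the tail $Z_{\mu^-}$, and fill the rows with the standard lists for $\ell(\gamma')$, $e$ slits per site. Summing along the rows gives
$$\sum|s_i|\,|m_i|=\gamma'\cdot\mu^+-e\big((\mu^+)^{(2)}-1\big),\qquad
\sum|s_i|\,|m_i-1|=\gamma'\cdot\mu^--e\big((\mu^-)^{(2)}-1\big).$$
The total degree, including the tail, is therefore $\gamma\cdot\mu^+-\frac N2\big((\mu^+)^{(2)}-1\big)$. By (c) this is at most $n$, and it has the parity of $\gamma_2\equiv n$. Add the difference to the weight of a slit at the site $1$. The total charge is now the difference of the two sums, namely
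$$\sigma=1+n+\tfrac N2\big((\mu^-)^{(2)}-1\big)-\gamma\cdot\mu^-.$$
It is positive by (c). Since $\sigma\equiv\gamma'_0+\gamma'_2\equiv 1+\mu_0^-+\mu_2^-$, the tail is based at $(-1)^\sigma$, as \textbf{3.4} requires.

By \textbf{3.5} we obtain a state of smooth covers of degree $n$ and type $\gamma$. By (a) their osculating order is $d$. As the site $1$ is occupied, the degree of any isogeny through which they factor divides all the weights. There are $g\ge3$ slits in all, and at most one has weight $>2$. So that degree is at most $2$. A $2$-isogeny would put all Weierstrass points over two half-periods, contrary to (b). The covers are therefore primitive. Together with \textbf{2.2} and \textbf{6.4}, this proves Theorem \textbf{1.2}.\fin

\end{document}
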